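\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,cite}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{defi}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\vc}[1]{\mathbf{#1}}
\newcommand{\whth}{\widehat{\theta}}
\newcommand{\Bin}{\mathrm{Bin}}

\title{A sharp strong converse from mutual information,\\ with applications to minimax estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fano's inequality shows that $M$ hypotheses cannot be distinguished reliably when the mutual information $I$ is a fraction of $\log M$. Venkataramanan and Johnson showed that the error probability tends to one under a more demanding condition, on R\'enyi divergences of order greater than one. We extend their bound to divergences of every positive order. For $n$ IID observations with bounded likelihood ratios, this gives an exponential strong converse for the worst-case error under Fano's own condition, with an exponent that is best possible at every rate. It also gives a strong Fano inequality with a remainder of order $\sqrt I$, in place of the order $\sqrt n$ obtained by Liu, van Handel and Verd\'u. Without bounded likelihood ratios a logarithm is lost, and this loss is necessary. As applications, we prove strong converses with the optimal constant for density estimation and for compressed sensing.
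\end{abstract}

\section{Introduction}\label{sec:intro}

A minimax lower bound usually shows that every estimator makes a large error with probability bounded away from zero. A strong converse shows that this probability tends to one. The second kind of result is normally derived from more detailed knowledge of the likelihood ratios than the first. We show that, for independent observations, mutual information is enough for both.

We begin with the usual reduction to testing \cite[Chapter 2]{tsybakov}. A parameter $\theta\in\FF$ is to be estimated from IID observations $\vc Y=(Y_1,\dots,Y_n)$ with values in $\YY$. Choose $\theta_1,\dots,\theta_M\in\FF$ at mutual distance at least $2r$ in a metric $d$. Let $P_i$ be the law of one observation under $\theta_i$, and $p_i$ its density. For a possibly randomized decoder, let $s_i$ be the probability of output $i$ when $\vc Y\sim P_i^n$, and put
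\[
\epsilon_M=1-\frac1M\sum_{i=1}^M s_i,\qquad \bar s=\Big(\prod_{i=1}^M s_i\Big)^{1/M}.
\]
Rounding an estimator $\whth$ to the nearest $\theta_i$ gives a decoder with
\begin{equation}\label{eq:reduction}
\sup_{\theta\in\FF}\pr_\theta\big(d(\theta,\whth)\ge r\big)\ \ge\ 1-\min_i s_i\ \ge\ 1-\bar s\ \ge\ \epsilon_M .
\end{equation}
For minimax purposes it therefore suffices to bound either $\epsilon_M$ or $\bar s$.

Write $I_k$ for the mutual information between a uniformly chosen index and $k$ observations, and $I=I_n$. Fano's inequality gives $\epsilon_M\ge1-(I+\log2)/\log M$, which is a weak converse whenever
\begin{equation}\label{eq:fanocond}
I\le(1-\eta)\log M,\qquad M\to\infty,
\end{equation}
for a fixed $\eta>0$. Venkataramanan and Johnson \cite[Theorem 1]{VJ} proved that for any $\lambda>0$ and any dominating distribution $Q$,
\begin{equation}\label{eq:VJ}
\epsilon_M\ge1-\frac{1+\lambda}{(\lambda M)^{\lambda/(1+\lambda)}}\Big[\frac1M\sum_{i=1}^M\exp\big(\lambda D_{1+\lambda}(P_i^n\|Q)\big)\Big]^{1/(1+\lambda)} .
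\end{equation}
Here $D_{1+\lambda}(P\|Q)=\lambda^{-1}\log\E_P(dP/dQ)^\lambda$ is the R\'enyi divergence, and $D_1=D$ is the Kullback--Leibler (KL) divergence. The bound \eqref{eq:VJ} gives strong converses, but from a hypothesis stronger than \eqref{eq:fanocond}, and one that is hard to check when $Q$ is a mixture. When it is converted to a statement about $I$ in \cite[Appendix B]{VJ}, only a weak converse remains.

The best strong converse in terms of $I$ that we know of is due to Liu, van Handel and Verd\'u \cite[Theorem 3.2]{LHV}. With $\alpha=\int\max_ip_i$, it reads
\begin{equation}\label{eq:LHV}
\log M\le I+2\sqrt{n(\alpha-1)\log(1/\bar s)}+\log(1/\bar s).
\end{equation}
The remainder suits channel coding, where $\log M$ is proportional to $n$, but it is often too large in statistics. In the density estimation example of \cite{VJ}, $\sqrt{n(\alpha-1)}$ has order $n^{3/10}$ while $\log M$ has order $n^{1/5}$.

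Our main result, Theorem \ref{thm:main}, contains \eqref{eq:VJ} and allows the order of the divergence to be lowered, provided that the sample size is multiplied by an explicit constant. One consequence is that if $p_i\le Bp_k$ for all $i,k$, then
\[
\log M\le I+\sqrt{2(2+\log B)\,I\log(2/\bar s)}+\big(1+\tfrac13\log B\big)\log(2/\bar s)+\log B .
\]
The sample size does not appear. For fixed $B$, condition \eqref{eq:fanocond} by itself forces $\bar s$ to decay like a power of $M$.

Section \ref{sec:main} states and proves the main bound, shows that its exponent is optimal, and gives a version for observations that are not identically distributed. Earlier work is discussed in Section \ref{sec:related}. In Section \ref{sec:density} we show that the worst-case loss of any density estimator exceeds $(1-\eta)$ times the exact minimax risk, except with exponentially small probability. Section \ref{sec:cs} proves a strong converse for compressed sensing with the optimal constant, which is $32$ times that of \cite{VJ}. Proofs of the lemmas are in the appendices.

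\section{Lower bound on the error probability}\label{sec:main}

For $\mu>-1$ and $z>0$, let
\[
\psi_\mu(z)=\frac{z^{-\mu}-1}{\mu}+z-1,\qquad \psi_0(z)=-\log z+z-1 .
\]
Then $\psi_\mu(1)=\psi_\mu'(1)=0$ and $\psi_\mu''(z)=(1+\mu)z^{-\mu-2}$. For $B>1$ and $\mu\le\lambda$, define
\[
\kappa_{\lambda,\mu}=\frac{\psi_\lambda(1/B)}{\psi_\mu(1/B)}\ge1,\qquad \kappa_\lambda=\kappa_{\lambda,0}.
\]
Note that $\kappa_\lambda\to1$ as $\lambda\to0$.

\begin{defi}
A distribution $Q$ on $\YY^N$ with density $q$ is \emph{$B$-regular} if, for all $i\le M$, $j\le N$ and $\vc y\in\YY^N$,
\[
q(\vc y)\ge B^{-1}p_i(y_j)\int q(\vc y)\,dy_j .
\]
\end{defi}

This condition concerns one observation at a time. If $p_i\le Bp_k$ for all $i,k$, then every mixture of $P_1^N,\dots,P_M^N$ is $B$-regular, however large $N$ is.

For $N\ge n$, put $\omega=\pr(\Bin(N,n/N)\ge n)$. We have $\omega=1$ if $N=n$. In general $\omega\ge1/2$, since an integer mean of a binomial law is also its median \cite{KB}.

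\begin{thm}\label{thm:main}
Let $\lambda>0$ and $N\ge n$, and let $Q$ be a distribution on $\YY^N$, with density $q$, that dominates each $P_i^N$. Define $D_i$ in either of the following ways.
\begin{enumerate}
\item[(a)] $D_i=D_{1+\mu}(P_i^N\|Q)$, where $-1<\mu\le\lambda$. If $\mu<\lambda$, we require that $Q$ is $B$-regular and $N\ge\kappa_{\lambda,\mu}\,n$.
\item[(b)] $D_i=D(P_i^N\|Q)+\frac\lambda2\,n(\alpha-1)(n/N)^{1/\lambda}$, where $\alpha=\int\max_ip_i$. No further condition is required.
\end{enumerate}
Then every decoder based on $n$ observations satisfies
\begin{equation}\label{eq:kraft}
\sum_{i=1}^M s_i^{1+1/\lambda}e^{-D_i}\le\omega^{-1/\lambda}.
\end{equation}
Consequently,
\begin{align}
\epsilon_M&\ge1-M^{-\lambda/(1+\lambda)}\Big[\frac1{\omega M}\sum_{i=1}^Me^{\lambda D_i}\Big]^{1/(1+\lambda)},\label{eq:avg}\\
\bar s&\le2\exp\Big(-\frac\lambda{1+\lambda}\Big[\log M-\frac1M\sum_{i=1}^MD_i\Big]\Big).\label{eq:geo}
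\end{align}
\end{thm}

The proof rests on a reverse hypercontractive inequality, established in Appendix \ref{app:key}. For a positive random variable $U$ we write $\|U\|_\mu=(\E U^\mu)^{1/\mu}$ and $\|U\|_0=\exp(\E\log U)$.

\begin{lemma}\label{lem:key}
Let $\vc Y\sim P^N$, and form $\vc Z$ by treating the coordinates independently as follows. With probability $1-t$ the coordinate is erased. Otherwise it is replaced by a fresh draw from $P$ with probability $\beta$, and kept with probability $1-\beta$. Let $\lambda>0$, $-1<\mu\le\lambda$ and $0\le f\le1$, and let $g>0$ be integrable. Then
\begin{equation}\label{eq:key}
\big(\E f(\vc Z)\big)^{1+1/\lambda}\le\E[f(\vc Z)g(\vc Y)]\;\|1/g(\vc Y)\|_\mu
\end{equation}
in each of the following cases, where $\E_j$ denotes averaging over $Y_j$ alone.
\begin{enumerate}
\item[(a)] $\beta=0$ and, if $\mu<\lambda$, both $t\le1/\kappa_{\lambda,\mu}$ and $g\ge B^{-1}\E_jg$ for all $j$.
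\item[(b)] $\mu=0$ and $\beta=\frac{\lambda}{2+\lambda}t^{1/\lambda}$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We apply the corresponding case of Lemma \ref{lem:key} with $P=P_i$, $t=n/N$ and $g_i(\vc y)=q(\vc y)/\prod_jp_i(y_j)$. Then $\log\|1/g_i\|_\mu=D_{1+\mu}(P_i^N\|Q)$, and $B$-regularity gives $g_i\ge B^{-1}\E_jg_i$.

Let $f_i(\vc Z)$ be the probability that the decoder outputs $i$ when given the first $n$ unerased coordinates of $\vc Z$, with $f_i=0$ if there are fewer than $n$. These coordinates are IID from $P_i$, so $\E f_i=\omega s_i$. Hence \eqref{eq:key} gives
\begin{equation}\label{eq:step}
(\omega s_i)^{1+1/\lambda}\exp\big(-D_{1+\mu}(P_i^N\|Q)\big)\le\E[f_ig_i].
\end{equation}
The right side is at most the mean of $f_i(\vc Z)$ when $\vc Y\sim Q$ and the fresh draws come from $P_i$. Condition on $\vc Y$ and on which coordinates are erased or refreshed, and suppose that $\ell$ of the $n$ coordinates used are fresh. Bounding their densities by $\max_kp_k$ and using $\sum_if_i\le1$, we see that the conditional means sum over $i$ to at most $\alpha^\ell$. Therefore
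\[
\sum_i\E[f_ig_i]\le\omega\big(1+\beta(\alpha-1)\big)^n\le\omega e^{n\beta(\alpha-1)}.
\]
We have $\beta=0$ in case (a), and $\beta\le\frac\lambda2(n/N)^{1/\lambda}$ in case (b). Summing \eqref{eq:step} thus proves \eqref{eq:kraft}.

H\"older's inequality and \eqref{eq:kraft} give $\sum_is_i\le\omega^{-1/(1+\lambda)}(\sum_ie^{\lambda D_i})^{1/(1+\lambda)}$, which is \eqref{eq:avg}. The arithmetic--geometric mean inequality applied to \eqref{eq:kraft}, together with $\omega\ge1/2$, gives \eqref{eq:geo}.
\end{proof}

\begin{rem}
For $\mu=\lambda$ and $N=n$, the bound \eqref{eq:avg} is \eqref{eq:VJ} without the factor $(1+\lambda)\lambda^{-\lambda/(1+\lambda)}>1$. Taking $n=1$ covers arbitrary experiments. This endpoint is Arimoto's bound \cite{arimoto,PV10}. What is new is the freedom to lower the order by increasing $N$.
\end{rem}

Choosing the KL divergence to the mixture gives strong forms of Fano's inequality.

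\begin{cor}\label{cor:fano}
Let $L=\log(2/\bar s)$.
\begin{enumerate}
\item[(a)] Suppose that $p_i\le Bp_k$ for all $i,k$. Then
\begin{equation}\label{eq:exponent}
\bar s\le2B\exp\Big(-\sup_{\lambda>0}\frac{\lambda}{1+\lambda}\big(\log M-\kappa_\lambda I\big)\Big).
\end{equation}
Moreover, with $v=(\log B)^2/\psi_0(1/B)\le2+\log B$,
\begin{equation}\label{eq:fanoa}
\log M\le I+\sqrt{2vIL}+\big(1+\tfrac13\log B\big)L+\log B .
\end{equation}
\item[(b)] For arbitrary $P_1,\dots,P_M$ and any positive $J\ge I$, with $b=\log(e+n(\alpha-1)/J)$,
\begin{equation}\label{eq:fanob}
\log M\le J+\sqrt{6bJL}+\big(1+\tfrac b2\big)L+\log\alpha .
\end{equation}
\end{enumerate}
\end{cor}

\begin{proof}
Take $Q=M^{-1}\sum_iP_i^N$, so that $M^{-1}\sum_iD(P_i^N\|Q)=I_N$. The observations are conditionally IID, so the increments of $I_k$ are nonincreasing. Also $I_1\le\log\alpha$, by comparison with the density $\max_ip_i/\alpha$. Hence for $\kappa\ge1$ and $N=\lceil\kappa n\rceil$,
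\begin{equation}\label{eq:concave}
I_N\le(N/n)I\le\kappa I+\log\alpha .
\end{equation}

(a) Here $\alpha\le B$, so \eqref{eq:geo} with $\mu=0$ gives
\[
\log M\le\kappa_\lambda I+\log B+(1+1/\lambda)L ,
\]
which implies \eqref{eq:exponent}. Put $b=\log B$ and $1/\lambda=b/3+u$ with $u>0$. Since $e^x-1-x\le x^2/(2-2x/3)$ for $0\le x<3$,
\[
\kappa_\lambda-1=\frac{e^{\lambda b}-1-\lambda b}{\lambda\psi_0(1/B)}\le\frac v{2u}.
\]
Minimizing $vI/(2u)+uL$ over $u$ gives \eqref{eq:fanoa}. The bound $v\le2+b$ is equivalent to the elementary inequality $e^{-b}\ge(2-b)/(2+b)$.

(b) Take $N=\lceil e^{\lambda b}n\rceil$ in Theorem \ref{thm:main}(b). As $n(\alpha-1)e^{-b}\le J$, we obtain
\[
\log M\le(e^{\lambda b}+\lambda/2)J+\log\alpha+(1+1/\lambda)L .
\]
Put $1/\lambda=b(u+1/2)$ with $u>0$. The inequality $e^x-1\le x/(1-x/2)$ for $0\le x<2$ gives $e^{\lambda b}\le1+1/u$, and $b\ge1$ gives $\lambda\le1/u$. Minimizing $3J/(2u)+buL$ gives \eqref{eq:fanob}.
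\end{proof}

The next result, proved in Appendix \ref{app:sharp}, shows that \eqref{eq:exponent} has the best exponent that can be expressed in terms of $M$, $I$ and $B$.

\begin{prop}\label{prop:sharp}
Fix $B>1$ and $\rho>1$. There is a sequence of problems and decoders with $p_i\le Bp_k$, $I\to\infty$ and $(\log M)/I\to\rho$, for which all the $s_i$ are equal and
\[
\log\frac1{s_i}=(1+o(1))\sup_{\lambda>0}\frac\lambda{1+\lambda}\big(\log M-\kappa_\lambda I\big).
\]
Furthermore, for any $\lambda>0$ and $\mu\in(-1,\lambda)$, Theorem \ref{thm:main}(a) becomes false if $\kappa_{\lambda,\mu}$ is replaced by a constant in $[1,\kappa_{\lambda,\mu})$.
\end{prop}

The assumption of identical distributions can be dropped at the cost of a larger constant. The proof is in Appendix \ref{app:noniid}.

\begin{prop}\label{prop:noniid}
Suppose that under hypothesis $i$ the $Y_j$ are independent with densities $p_{i,j}$, where $p_{i,j}\le Bp_{k,j}$ for all $i,k,j$. If $\lambda>0$ is such that $\delta=B(\kappa_\lambda-1)\le1$, then
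\[
\bar s\le2\exp\Big(-\frac\lambda{1+\lambda}\big(\log M-(1+\delta)I\big)\Big).
\]
\end{prop}

\begin{rem}[Metric entropy]
A version of \eqref{eq:VJ} that uses only global metric entropy is asked for in \cite[Section 2.1]{VJ}. Corollary \ref{cor:fano}(b) supplies one for classes with an integrable envelope, whose integral bounds $\alpha$. Suppose that $\FF$ contains $M$ points that are $2r$-separated, and that each of its laws is within KL divergence $\varepsilon^2$ of one of $K$ distributions. Yang and Barron \cite{YB} showed that $I\le J:=\log K+n\varepsilon^2$. If $\log M\ge2J+2\log\alpha$, then \eqref{eq:fanob} gives $\frac12\le\sqrt{3x}+\frac32x$ for $x=bL/\log M$. Hence $x\ge1/18$, and by \eqref{eq:reduction},
\[
\sup_{\theta\in\FF}\pr_\theta\big(d(\theta,\whth)\ge r\big)\ge1-2M^{-1/(18b)} .
\]
\end{rem}

\begin{rem}[Limitations]
The logarithm $b$ in \eqref{eq:fanob} is needed. Let $M=n$, and let $P_i$ put mass $1/n$ on $i$ and the rest on $0$. Then $\alpha<2$ and $s_i\ge1-1/e$ is achievable, yet $\log M-I\sim e^{-1}\log n$.

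As with \eqref{eq:LHV}, the geometric mean in Corollary \ref{cor:fano} cannot be replaced by the arithmetic mean; see \cite[Remark 3.3]{LHV}. Nor does the corollary extend to adaptive sampling. A learner may ask only uninformative questions with probability $1/2$, and identify the hypothesis otherwise. Then $I\le\frac12\log M$ but $s_i\approx\frac12$. For this reason we do not revisit the active learning example of \cite{VJ}.
\end{rem}

\subsection{Related work}\label{sec:related}

The bound \eqref{eq:VJ} is a relaxation of the meta-converse of Polyanskiy, Poor and Verd\'u \cite{PPV}. Related bounds use the binary R\'enyi divergence \cite{PV10}, $f$-divergences \cite{guntu} and Sibson information \cite{EVG}. Esposito \cite{esposito} recently unified these for minimax quantiles, together with bounds based on maximal leakage and Amemiya norms. In that framework, Shannon information returns Fano's weak converse.

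The fully optimized meta-converse equals the Bayes error \cite{vazquez}, so no bound can be numerically stronger. What can be improved is the conclusion drawn from given knowledge of the problem, and Proposition \ref{prop:sharp} shows that our exponent is optimal in this sense.

Strong converses in terms of mutual information go back to the blowing-up method of Ahlswede, G\'acs and K\"orner \cite{AGK}. Remainders of order $\sqrt n$ were obtained from concentration of the information density in \cite{PV14}, and from reverse hypercontractivity in \cite{LHV}. We take from \cite{LHV} both this use of reverse hypercontractivity and the geometric mean criterion. The difference lies in the noise. Resampling coordinates, as in \cite{LHV}, has a cost proportional to $n$. Erasing them has a cost proportional to $I$, by \eqref{eq:concave}.

Reverse hypercontractivity is due to Borell \cite{borell}, and the tensorization argument we use is standard. The case $t=1$ of Lemma \ref{lem:key}(b) follows from an inequality of Mossel, Oleszkiewicz and Sen \cite{MOS}, and the binary erasure channel was studied by Nair and Wang \cite{NW}. The idea that a slight change of product measure yields dimension-free bounds appears in Talagrand \cite[Section 2.3]{talagrand}. The comparison of divergences behind $\kappa_{\lambda,\mu}$ is that of Sason and Verd\'u \cite{SV}. It is applied in \cite[Appendix B]{VJ} to the whole sample, whose likelihood ratio can be as large as $M$. We apply it to one coordinate at a time, even when $Q$ is not a product.

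\section{Application to density estimation}\label{sec:density}

The reduction \eqref{eq:reduction} to a packing set loses a constant factor in the risk. Lemma \ref{lem:key} lets us avoid this loss. Let $\FF$ be any class of densities with $\theta\le B\theta'$ for all $\theta,\theta'\in\FF$, and let
\[
R_n=\inf_{\whth}\sup_{\theta\in\FF}\E_\theta D(\theta\|\whth)
\]
be the minimax KL risk of density estimators based on $n$ observations. For a finitely supported prior $\pi$, let $r_n(\pi)$ be the Bayes risk. It is attained by the posterior mean, equals $I(\theta;Y_{n+1}\mid Y_1,\dots,Y_n)$, and is nonincreasing in $n$ (compare \cite{YB}). The following two lemmas are proved in Appendix \ref{app:density}.

\begin{lemma}\label{lem:score}
Fix a finitely supported prior $\pi$, integers $N,m\ge1$ and $\rho\ge0$. For $\vc y\in\YY^N$, let $\pi_{\vc y}$ be the posterior, and define
\[
\Delta_\theta(\vc y)=D\Big(\theta^m\,\Big\|\,\sum_{\theta'}\pi_{\vc y}(\theta')(\theta')^m\Big),\qquad
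g_\theta(\vc y)=\exp\Big(\frac{\Delta_\theta(\vc y)-m\rho}2\Big),
\]
where $\theta^m$ is the product density. Changing one coordinate of $\vc y$ changes $g_\theta$ by a factor of at most $B$. Moreover, for every density $a$,
\begin{equation}\label{eq:ball}
\sum_{\theta:\,D(\theta\|a)\le\rho}\pi_{\vc y}(\theta)g_\theta(\vc y)\le2 .
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:risk}
We have $R_n=\sup_\pi r_n(\pi)$. If $\FF$ is convex, then for all $n'\ge1$ and $u\in(0,1)$,
\[
R_{n'}\ge\frac{u^2}{u+(1-u)B}\,\pr\big(\Bin(n',u)\le n\big)\,R_n .
\]
\end{lemma}

\begin{prop}\label{prop:density}
Let $\whth$ be any density estimator based on $n$ observations. For $\lambda>0$, $N\ge\kappa_\lambda n$, $m\ge1$ and $\rho\ge0$,
\begin{equation}\label{eq:dens1}
\inf_{\theta\in\FF}\pr_\theta\big(D(\theta\|\whth)\le\rho\big)\le2\exp\Big(-\frac{\lambda m}{2(1+\lambda)}(R_{N+m}-\rho)\Big).
\end{equation}
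If $\FF$ is convex, then for every $\eta\in(0,1)$ there is $c>0$, depending only on $\eta$ and $B$, such that for all $n$,
\begin{equation}\label{eq:dens2}
\sup_{\theta\in\FF}\pr_\theta\big(D(\theta\|\whth)>(1-\eta)R_n\big)\ge1-2e^{-cnR_n}.
\end{equation}
\end{prop}

\begin{proof}
Let $s$ be the infimum in \eqref{eq:dens1}, and fix $\pi$. Use Lemma \ref{lem:key}(a) with $\mu=0$, $t=n/N$ and the function $g_\theta$ of Lemma \ref{lem:score}. Let $f_\theta(\vc Z)$ be the probability that $\whth$, computed from the first $n$ unerased coordinates, has loss at most $\rho$, with $f_\theta=0$ if there are fewer than $n$. Given $\vc Y$, the erasure pattern and the estimate are independent of $\theta$. So \eqref{eq:ball} gives
\[
\sum_\theta\pi(\theta)(\omega s)^{1+1/\lambda}\exp(\E_\theta\log g_\theta)\le\sum_\theta\pi(\theta)\E_\theta[f_\theta g_\theta]\le2\omega .
\]
By the chain rule,
\[
\sum_\theta\pi(\theta)\E_\theta\Delta_\theta(\vc Y)=\sum_{k=N}^{N+m-1}r_k(\pi)\ge m\,r_{N+m}(\pi).
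\]
Jensen's inequality and $\omega\ge1/2$ now give \eqref{eq:dens1} with $r_{N+m}(\pi)$ in place of $R_{N+m}$. Taking the supremum over $\pi$ proves \eqref{eq:dens1}.

For \eqref{eq:dens2}, choose $u<1$ with $u^2/(u+(1-u)B)\ge1-\eta/4$, and then $\lambda,\delta>0$ with $(\kappa_\lambda+\delta)u<1$. Take $N=\lceil\kappa_\lambda n\rceil$ and $m=\lceil\delta n\rceil$. By Lemma \ref{lem:risk} and the law of large numbers, $R_{N+m}\ge(1-\eta/2)R_n$ for $n\ge n_0(\eta,B)$. For these $n$, \eqref{eq:dens2} holds with $c=\lambda\delta\eta/(4+4\lambda)$. For $n<n_0$ we have $nR_n\le n_0\log B$, so the claim becomes trivial after reducing $c$.
\end{proof}

We now turn to the problem of Yu \cite{yu} treated in \cite[Section 3]{VJ}. Here $\FF$ consists of the densities on $[0,1]$ with $a_0\le\theta\le a_1$ and $|\theta''|\le a_2$, where $0<a_0<1<a_1$ and $a_2>0$. It is convex, with $B=a_1/a_0$. The loss is $h^2(\theta,\whth)=\int(\theta^{1/2}-\whth^{1/2})^2$. Let $H_n$ be the minimax risk over all nonnegative estimators. It is known that $H_n$ is at least a constant times $n^{-4/5}$ \cite{yu}. The next lemma is also proved in Appendix \ref{app:density}.

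\begin{lemma}\label{lem:hell}
For this class, $H_n\to0$ and $H_n\le(\frac12+o(1))R_n$. If $0<\rho_n\to0$, then any estimator $\whth$ can be converted into a density estimator $\widetilde\theta$ such that, for all $\theta\in\FF$,
\[
h^2(\theta,\whth)\le\rho_n\quad\Longrightarrow\quad D(\theta\|\widetilde\theta)\le(2+o(1))\rho_n ,
\]
where the $o(1)$ term depends on neither $\theta$ nor $\whth$.
\end{lemma}

\begin{prop}\label{prop:yu}
For this class and every $\eta\in(0,1)$, there is $c>0$ such that for all large $n$ and every estimator,
\[
\sup_{\theta\in\FF}\pr_\theta\big(h^2(\theta,\whth)>(1-\eta)H_n\big)\ge1-2\exp(-cn^{1/5}).
\]
\end{prop}

\begin{proof}
By Lemma \ref{lem:hell}, for large $n$ the event $h^2(\theta,\whth)\le(1-\eta)H_n$ implies $D(\theta\|\widetilde\theta)\le(1-\eta/2)R_n$. Apply \eqref{eq:dens2} to $\widetilde\theta$, and note that $nR_n\ge nH_n$ for large $n$.
\end{proof}

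\begin{rem}
The strong converse in \cite[Section 3]{VJ} holds at a multiple of $n^{-4/5}$ determined by a packing set. Proposition \ref{prop:yu} holds at the optimal multiple, whose value we do not need to know. Indeed, by Markov's inequality, a nearly minimax estimator has loss at most $(1+\eta)H_n$ with probability at least $\eta/(2+2\eta)$ under every $\theta$. The same argument shows that the threshold in \eqref{eq:dens2} is optimal.

The order $n^{1/5}$ of the exponent is optimal too. The class has a net of size $\exp(O(n^{1/5}))$ at any squared radius of order $n^{-4/5}$ \cite{KT}, and an estimator may return a random element of that net.
\end{rem}

\section{Application to compressed sensing}\label{sec:cs}

In this section $n$ denotes the dimension of the signal. We observe $\vc y=\vc A\vc x+\sigma\vc w$, where $\vc A$ is a known nonzero matrix, $\vc w$ is standard Gaussian, and $\vc x$ ranges over the $k$-sparse vectors of $\mathbb R^n$, as in \cite{CD}. Reducing the noise now takes the place of enlarging the sample. For $\delta\in(0,1)$, write
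\[
\vc y'=\vc A\vc x+\sigma\sqrt{1-\delta}\,\vc w',\qquad \vc y=\vc y'+\sigma\sqrt\delta\,\vc w'',
\]
with $\vc w',\vc w''$ independent standard Gaussian vectors. The counterpart of Lemma \ref{lem:key} is classical. Borell's inequality \cite{borell} gives $\|1/\E_{\vc x}[g(\vc y')\mid\vc y]\|_\lambda\le\|1/g(\vc y')\|_0$ for $g>0$ and $\lambda=\delta/(1-\delta)$. By H\"older's inequality, as in Appendix \ref{app:key}, it follows that for $0\le f\le1$,
\begin{equation}\label{eq:borell}
\big(\E_{\vc x}f(\vc y)\big)^{1/\delta}\exp\big(\E_{\vc x}\log g(\vc y')\big)\le\E_{\vc x}[f(\vc y)g(\vc y')].
\end{equation}

We use a standard block prior (see, for example, \cite{SC}). At least $\delta n$ columns of $\vc A$ have squared norm at most $\|\vc A\|_F^2/((1-\delta)n)$. From their indices, form $k$ disjoint blocks of size $\ell=\lfloor\delta n/k\rfloor$. Choose $\xi_j$ uniformly in block $j$, independently for $j=1,\dots,k$. Let $\vc x$ equal $\tau>0$ at these positions and zero elsewhere, where
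\[
\tau^2=2(1-\delta)^3\sigma^2n(\log\ell)/\|\vc A\|_F^2 .
\]
Call block $j$ \emph{exposed} if the posterior probability of the true value of $\xi_j$, given $\vc y'$ and $\xi_1,\dots,\xi_{j-1}$, exceeds $\ell^{-\delta/4}$. The following lemma is proved in Appendix \ref{app:cs}.

\begin{lemma}\label{lem:exposed}
For $\ell\ge2$, each block is exposed with probability at most $8/(\delta^2\log\ell)+\ell^{-\delta/4}$.
\end{lemma}

\begin{prop}\label{prop:cs}
For every $\eta\in(0,1)$ there are $c,C>0$ with the following property. If $n/k\ge C$, then for every $\vc A$ and every estimator $\hat{\vc x}$,
\[
\sup_{\|\vc x\|_0\le k}\pr_{\vc x}\Big(\frac1n\|\hat{\vc x}-\vc x\|^2>(1-\eta)\frac{2\sigma^2k\log(n/k)}{\|\vc A\|_F^2}\Big)\ge1-(n/k)^{-ck}.
\]
\end{prop}

\begin{proof}
Take $\delta=\eta/5$. Let $C$ be large enough that $\log\ell\ge(1-\delta)\log(n/k)$ and that the bound of Lemma \ref{lem:exposed} is at most $\delta/4$. Since $(1-\delta)^5\ge1-\eta$, it suffices to bound $s=\min_{\vc x}\pr_{\vc x}(G)$, where the minimum is over the support of the prior and
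\[
G=\{\|\hat{\vc x}-\vc x\|^2\le(1-\delta)k\tau^2\}.
\]
Let $V$ be the number of exposed blocks, and put $g_{\vc x}(\vc y')=\ell^{(\delta/4)(\delta k/2-V)}$. Averaging over the prior, we have $\E\log g_{\vc x}\ge\delta^2k(\log\ell)/16$.

Let $T=\{i:\hat x_i\ge\delta\tau/4\}$. On $G$ we have $\|\hat{\vc x}\|\le2\tau\sqrt k$, so $|T|\le64k/\delta^2$. Each $\xi_j\notin T$ contributes at least $(1-\delta/2)\tau^2$ to the squared error, so on $G$ at least $\delta k/2$ of the $\xi_j$ lie in $T$. Therefore
\[
\II(G)\,g_{\vc x}\le\II\big(|T|\le64k/\delta^2\big)\prod_{j=1}^k\Big(1+\ell^{\delta/4}\,\II(\xi_j\in T,\ \text{block $j$ not exposed})\Big).
\]
Given $\vc y'$, the set $T$ is independent of $\vc x$. Condition on $(\vc y',T)$ and integrate out $\xi_k,\dots,\xi_1$ in that order. The $j$th factor has conditional mean at most $1+|T\cap\text{block }j|$, so the product has conditional mean at most $e^{|T|}$. Thus $\E[\II(G)g_{\vc x}]\le\exp(64k/\delta^2)$.

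Averaging \eqref{eq:borell} over the prior and using Jensen's inequality, we get
\[
\frac1\delta\log s+\frac{\delta^2}{16}k\log\ell\le\frac{64k}{\delta^2}.
\]
After increasing $C$, this gives the result with $c=\delta^3/40$.
\end{proof}

\begin{rem}
The strong converse in \cite[Section 5]{VJ} has the constant $1/16$ in place of $2$. The value $2$ is the classical minimax constant when $\vc A$ is the identity, so it cannot be increased. Su and Cand\`es \cite{SC} proved a strong converse with this constant for Gaussian random matrices. Ye and Zhang \cite{YZ} gave lower bounds on risks and quantiles for all matrices. The contribution of Proposition \ref{prop:cs} is an exponential strong converse at the optimal constant for every matrix.
\end{rem}

\appendix

\section{Proof of Lemma \ref{lem:key}}\label{app:key}

We first record the tensorization step in the form that we need.

\begin{lemma}\label{lem:tensor}
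Let $\lambda>0$ and $\mu\le\lambda$. Let $(X_j,Z_j)$, $j\le N$, be independent pairs, let $g(\vc X)>0$ be integrable, and put $G_j=\E[g\mid Z_{\le j},X_{>j}]$. Suppose that for each $j$, almost every function $\varphi(X_j)$ obtained from $G_{j-1}$ by fixing its other arguments satisfies
\begin{equation}\label{eq:single}
\big\|1/\E[\varphi(X_j)\mid Z_j]\big\|_\lambda\le\|1/\varphi(X_j)\|_\mu .
\end{equation}
Then $\|1/\E[g\mid\vc Z]\|_\lambda\le\|1/g\|_\mu$.
\end{lemma}

\begin{proof}
Fix $X_{>j}$. By \eqref{eq:single} and then Minkowski's inequality,
\[
\|1/G_j\|_{L^\lambda(Z_{\le j})}
\le\Big\|\,\|1/G_{j-1}\|_{L^\mu(X_j)}\Big\|_{L^\lambda(Z_{<j})}
\le\Big\|\,\|1/G_{j-1}\|_{L^\lambda(Z_{<j})}\Big\|_{L^\mu(X_j)} .
\]
The second step is valid also for $\mu\le0$. Raised to the power $\lambda$, it is Jensen's inequality for the power mean of order $\mu/\lambda\le1$, which is concave. Taking the $L^\mu(X_{>j})$ mean shows that $\|\,\|1/G_j\|_{L^\lambda(Z_{\le j})}\|_{L^\mu(X_{>j})}$ is nonincreasing in $j$. Compare $j=N$ with $j=0$.
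\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:key}]
Let $G=\E[g\mid\vc Z]$. By H\"older's inequality,
\[
\E f\le\E f^{\lambda/(1+\lambda)}\le(\E[fG])^{\lambda/(1+\lambda)}(\E G^{-\lambda})^{1/(1+\lambda)} .
\]
Since $\E[fG]=\E[fg]$, it is enough to prove $\|1/G\|_\lambda\le\|1/g\|_\mu$. For $\mu=\lambda$ this is Jensen's inequality. For $\mu<\lambda$ we verify \eqref{eq:single} with $X_j=Y_j$.

By homogeneity, assume $\E\varphi=1$. In case (a) we have $\varphi\ge1/B$, because the condition $g\ge B^{-1}\E_jg$ survives averaging over other coordinates. We claim that
\begin{equation}\label{eq:pointwise}
t\,\psi_\lambda\big((1-\beta)z+\beta\big)\le\psi_\mu(z)
\end{equation}
for $z\ge1/B$ in case (a), and for all $z>0$ in case (b). Granting this, put $x=\E\psi_\mu(\varphi)$. The conditional mean of $\varphi$ is $1$ at an erasure and $(1-\beta)\varphi(Z_j)+\beta$ otherwise. Hence
\[
\E\big(\E[\varphi\mid Z_j]\big)^{-\lambda}=1+\lambda t\,\E\psi_\lambda\big((1-\beta)\varphi+\beta\big)\le1+\lambda x .
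\]
On the other hand, $\|1/\varphi\|_\mu=(1+\mu x)^{1/\mu}$, read as $e^x$ when $\mu=0$. As $(1+\mu x)^{1/\mu}$ is nonincreasing in $\mu$, \eqref{eq:single} follows. It remains to prove \eqref{eq:pointwise}.

\emph{Case (a).} The function $F=\kappa_{\lambda,\mu}\psi_\mu-\psi_\lambda$ satisfies $F(1/B)=F(1)=F'(1)=0$. By Rolle's theorem, $F''(z_0)=0$ for some $z_0\in(1/B,1)$. The ratio $\psi_\lambda''/\psi_\mu''$ is strictly decreasing, so $F$ is concave to the left of $z_0$ and convex to the right. Convexity gives $F\ge F(1)=0$ on $[z_0,\infty)$. Concavity then gives $F\ge0$ on $[1/B,z_0]$.

\emph{Case (b).} Both sides of \eqref{eq:pointwise} vanish at $z=1$, as do their derivatives. So it suffices to compare second derivatives. With $w=\beta/((1-\beta)z+\beta)\in(0,1)$, the second derivative of the left side divided by that of the right side is
\[
t(1+\lambda)\beta^{-\lambda}(1-w)^2w^\lambda .
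\]
This is largest at $w=\lambda/(2+\lambda)$. By the choice of $\beta$, its value there is $4(1+\lambda)/(2+\lambda)^2\le1$.
\end{proof}

\section{Proof of Proposition \ref{prop:sharp}}\label{app:sharp}

Let $\phi(x)=x\log x-x+1$. Fix $\lambda>0$ and put $z=B^{1+\lambda}$. For integers $a\to\infty$, take $n=a^2$ and $M=\lfloor e^{a\phi(z)}/2\rfloor$. Let $P_0$ be the law of $M$ independent bits, each equal to $1$ with probability $1/a$, and define $P_i$ on $\{0,1\}^M$ by
\[
\frac{dP_i}{dP_0}(y)=\frac{B^{y_i}}{1+(B-1)/a}.
\]
Then $p_i\le Bp_k$, and $P_0^N$ is $B$-regular. A Taylor expansion gives, for fixed $\mu>-1$,
\begin{equation}\label{eq:exdiv}
nD_{1+\mu}(P_i\|P_0)=aB\psi_\mu(1/B)+O(1).
\end{equation}

The decoder counts the ones in each of the $M$ positions. It outputs $i$ if position $i$ is the only one with count at least $az$, and guesses uniformly if there is no such $i$. Under $P_i^n$ the counts are independent. By the Chernoff bound, each count other than the $i$th reaches $az$ with probability at most $e^{-a\phi(z)}$, so with probability at least $1/2$ none does. The $i$th count is $\Bin(n,\gamma)$ with $\gamma=B/(a+B-1)$. We use the standard bound
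\[
\pr(\Bin(n,\gamma)=j)\ge(n+1)^{-1}\exp\big(-nD(\mathrm{Ber}(j/n)\|\mathrm{Ber}(\gamma))\big)
\]
at $j=\lceil az\rceil$. It gives
\begin{equation}\label{eq:exsucc}
\log\frac1{s_i}\le aB\phi(B^\lambda)+o(a)=\frac{\lambda}{1+\lambda}\Big(\log M-aB\psi_\lambda(1/B)\Big)+o(a),
\end{equation}
where the equality follows by substituting the definitions of $\phi$ and $\psi_\lambda$.

Suppose Theorem \ref{thm:main}(a) held with a constant $\kappa'<\kappa_{\lambda,\mu}$. Taking $Q=P_0^N$ and $N=\lceil\kappa'n\rceil$, we would obtain from \eqref{eq:exdiv}
\[
\log\frac1{s_i}\ge\frac\lambda{1+\lambda}\Big(\log M-\kappa'aB\psi_\mu(1/B)\Big)-O(1).
\]
This contradicts \eqref{eq:exsucc}, and proves the second assertion.

For the first, note that $B\psi_0(1/B)=\phi(B)$, so \eqref{eq:exdiv} gives $I\le a\phi(B)+O(1)$. Comparing \eqref{eq:exsucc} with \eqref{eq:exponent} at the same $\lambda$ shows that $I\ge a\phi(B)-o(a)$. Thus \eqref{eq:exsucc} matches the exponent of \eqref{eq:exponent} up to $o(a)$, and both have order $a$. Finally, $(\log M)/I\to\phi(B^{1+\lambda})/\phi(B)$, which equals $\rho$ for a suitable $\lambda>0$. \qed

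\section{Proof of Proposition \ref{prop:noniid}}\label{app:noniid}

Independently for each $j$, let $X_j=Y_j$ with probability $1-\delta$, and otherwise let $X_j=(Y_j,Y_j')$, where $Y_j'$ is a conditionally independent copy of $Y_j$. Fix $i$, and let $g(\vc X)$ be the likelihood ratio of the uniform mixture to hypothesis $i$. We apply Lemma \ref{lem:tensor} under hypothesis $i$, with $Z_j=Y_j$ and $\mu=0$.

Drop the index $j$. After normalization, each function $\varphi$ in \eqref{eq:single} is the likelihood ratio of some mixture of the hypotheses to hypothesis $i$. Let $q(y)$ and $q(y'|y)$ be the marginal and conditional densities under this mixture, and let $x=D(p_i\|q)$. As $q/p_i\ge1/B$, inequality \eqref{eq:pointwise} gives
\[
\log\big\|1/\E[\varphi\mid Y]\big\|_\lambda\le\lambda^{-1}\log(1+\lambda\kappa_\lambda x)\le\kappa_\lambda x .
\]
Using $p_i\ge q/B$, the convexity of $D$ and the identity $\int q(\cdot|y)q(y)\,dy=q$, we also have
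\[
\log\|1/\varphi\|_0=x+\delta\int D\big(p_i\|q(\cdot|y)\big)p_i(y)\,dy\ge x+\frac\delta Bx=\kappa_\lambda x .
\]
So \eqref{eq:single} holds.

Take logarithms in the conclusion of Lemma \ref{lem:tensor} and average over $i$. This shows that the average divergence of order $1+\lambda$, from the law of $\vc Y$ to the uniform mixture, is at most $I(\theta;\vc X)$. Conditioning on further observations cannot increase the information in a conditionally independent one, so
\[
I(\theta;\vc X)\le I+\delta\sum_jI(\theta;Y_j'\mid\vc Y)\le I+\delta\sum_jI(\theta;Y_j\mid Y_{<j})=(1+\delta)I .
\]
Now apply \eqref{eq:geo} with $\mu=\lambda$, regarding $\vc Y$ as a single observation. \qed

\section{Proofs of Lemmas \ref{lem:score}, \ref{lem:risk} and \ref{lem:hell}}\label{app:density}

\begin{proof}[Proof of Lemma \ref{lem:score}]
Adding or deleting an observation multiplies each posterior weight by a factor in $[1/B,B]$. Changing one therefore alters $\Delta_\theta$ by at most $2\log B$, which proves the first claim.

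For $x>0$, let $S=\{\theta:D(\theta\|a)\le\rho,\ g_\theta(\vc y)>x\}$, and suppose that $w=\pi_{\vc y}(S)>0$. Let $Q_S$ be the mixture of the $\theta^m$ under $\pi_{\vc y}(\cdot\mid S)$. The full mixture is at least $wQ_S$, so $\Delta_\theta\le D(\theta^m\|Q_S)+\log(1/w)$. Average this over $\pi_{\vc y}(\cdot\mid S)$. A mixture minimizes the average divergence from its components, so we may replace $Q_S$ by $a^m$. This gives
\[
m\rho+2\log x\le m\rho+\log(1/w).
\]
Hence $w\le\min(1,x^{-2})$, and integrating over $x>0$ gives \eqref{eq:ball}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:risk}]
Fix $\theta_0\in\FF$, and consider the density estimators with $B^{-1}\le\whth/\theta_0\le B$. They include all posterior means. The ratios $\whth/\theta_0$ form a weakly compact convex subset of $L^2(\theta_0^{n+1})$. On this set the average risk under $\pi$ is convex and norm continuous, hence weakly lower semicontinuous. It is also affine in $\pi$. These are the hypotheses under which Fan's minimax theorem \cite{fan} allows the infimum and supremum to be exchanged, so $R_n\le\sup_\pi r_n(\pi)$. The reverse inequality is immediate.

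For $a\in\FF$, write $a_u=(1-u)\theta_0+ua$, which lies in $\FF$ by convexity. We have $a_u\le(u+(1-u)B)a$, and Taylor's formula gives
\[
D(\theta\|a)=\int\!\!\int_0^1\frac{(1-x)(\theta-a)^2}{a+x(\theta-a)}\,dx .
\]
Together these show that $D(\theta_u\|a_u)\ge c_uD(\theta\|a)$ for $\theta,a\in\FF$, where $c_u=u^2/(u+(1-u)B)$.

Draw $\theta\sim\pi$ and then $n'$ observations from $\theta_u$. Let $a$ be the posterior mean of $\theta$, so that $a_u$ is the Bayes estimator of $\theta_u$. Then
\[
R_{n'}\ge\E D(\theta_u\|a_u)\ge c_u\E D(\theta\|a).
\]
The sample can be simulated from $\Bin(n',u)$ observations of $\theta$, a number that is independent of $\theta$. Hence $\E D(\theta\|a)\ge\pr(\Bin(n',u)\le n)\,r_n(\pi)$. Take the supremum over $\pi$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:hell}]
For $f\ge0$, let $\widetilde D(\theta,f)=\int\theta\,\psi_0(f/\theta)$, which equals $D(\theta\|f)$ when $f$ is a density. We use three elementary facts.
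\begin{enumerate}
\item[(i)] Clipping $f$ pointwise to a band containing $\theta$ increases neither $\widetilde D(\theta,f)$ nor $h^2(\theta,f)$.
\item[(ii)] If $\|f-\theta\|_\infty\le2\varepsilon$ with $\varepsilon$ small, then $\widetilde D(\theta,f)=(2+O(\varepsilon))h^2(\theta,f)$, because $\theta\ge a_0$.
\item[(iii)] $D(\theta\|f/\int f)\le\widetilde D(\theta,f)$, because $\log x\le x-1$.
\end{enumerate}

The class $\FF$ is uniformly Lipschitz. Fix a small $\varepsilon>0$, and take a histogram with a sufficiently large fixed number of bins, truncated to $[a_0,a_1]$. By Hoeffding's inequality it is uniformly within $\varepsilon$ of $\theta$, except with probability $O(e^{-c_\varepsilon n})$. In particular $H_n\to0$. Take an estimator with KL risk at most $(1+\varepsilon)R_n$, and clip it to within $\varepsilon$ of the histogram. By (i) and (ii),
\[
H_n\le\big(\tfrac12+O(\varepsilon)\big)R_n+O(e^{-c_\varepsilon n}).
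\]
The last term is $o(H_n)$ and $\varepsilon$ is arbitrary, so $H_n\le(\frac12+o(1))R_n$.

For the second claim, fix a sequence that is dense in $\FF$ for the uniform norm. Let $\theta_*$ be its first member with $h^2(\theta_*,\whth)\le2\rho_n$. If there is none, the implication is vacuous and $\widetilde\theta$ may be any density. Any $\theta\in\FF$ with $h^2(\theta,\whth)\le\rho_n$ satisfies $h^2(\theta,\theta_*)\le6\rho_n$. By the Lipschitz bound, $\|\theta-\theta_*\|_\infty\le\varepsilon_n$ for a deterministic sequence $\varepsilon_n\to0$. Clip $\whth$ to within $\varepsilon_n$ of $\theta_*$ and normalize to obtain $\widetilde\theta$. The claim follows from (i)--(iii).
\end{proof}

\section{Proof of Lemma \ref{lem:exposed}}\label{app:cs}

We use the change of measure that underlies \cite[Lemma 2.1]{VJ}. Let $E$ be the set of values of $(\xi_1,\dots,\xi_k,\vc y')$ for which block $j$ is exposed. Let $Q$ be the joint law in which the positions have the same prior, but the contribution of block $j$ is omitted from $\vc y'$. Under $Q$, the position $\xi_j$ is uniform and independent of $(\vc y',\xi_1,\dots,\xi_{j-1})$. At most $\ell^{\delta/4}$ positions can have posterior probability above $\ell^{-\delta/4}$, so $Q(E)\le\ell^{\delta/4-1}$.

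Let $\Lambda=d\pr/dQ$. Under $\pr$, given the positions, $\log\Lambda$ is Gaussian with mean $\nu$ and variance $2\nu$, where
\[
\nu=\frac{\tau^2\|\vc A_{\xi_j}\|^2}{2(1-\delta)\sigma^2}\le(1-\delta)\log\ell
\]
and $\vc A_i$ denotes the $i$th column. By Chebyshev's inequality,
\[
\pr(E)\le\pr\big(\Lambda>\ell^{1-\delta/2}\big)+\ell^{1-\delta/2}Q(E)\le\frac8{\delta^2\log\ell}+\ell^{-\delta/4},
\]
as required. \qed

\end{document}
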